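# Attaining the optimal search efficiency under small evaluation budgets via backward elimination in discrete black-box optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** When evaluations are expensive, a discrete black-box optimizer is judged by the best value it finds within its budget. Shikanai and Ohzeki showed numerically that adding GP-Hedge to Bayesian Optimization of Combinatorial Structures (BOCS) improves this value on fully connected quadratic and higher-order binary problems (QUBO and HUBO) with Gaussian coefficients. We determine the best possible performance on these benchmarks when the budget $n$ is small relative to the dimension $d$. With $p$ coefficients, no method has an expected best value below $-\frac12\sqrt{np}$. We propose a backward elimination method that attains this value asymptotically, including the constant, for every fixed interaction order whenever $n\to\infty$ and $n=o(d)$. Under explicit assumptions on its prior, sampler, and solver, BOCS attains a vanishing fraction of this value when $n=o(d/\log d)$, whether stagnation is handled by GP-Hedge or by any other rule. For example, reaching $-\sqrt p\log d$ takes $(4+o(1))\log^2d$ evaluations with the proposed method and $\Omega(\sqrt{d\log d})$ with BOCS with GP-Hedge. The results are theoretical and do not establish superiority at budgets exceeding the dimension.

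**Keywords:** Black-box optimization, Combinatorial optimization problem, Gaussian process, Evaluation complexity.

## I. Introduction

In discrete black-box optimization, an unknown function of many binary variables must be minimized using only its values at selected points. Each value may require an experiment or a long simulation, so the budget can be smaller than the number of variables and far smaller than the number of interactions. The practical question is then how much progress each evaluation can deliver.

BOCS fits a Bayesian quadratic model and proposes a minimizer of a posterior sample [1]. Its search can stagnate by proposing old points, which Morita et al. addressed by substituting random points [2]. Shikanai and Ohzeki instead substitute a point chosen by GP-Hedge, a portfolio of Gaussian-process (GP) acquisition functions [3]. On fully connected Gaussian QUBO and HUBO problems with $d=50$, their hybrid matched the final performance of random substitution in about half as many iterations. Other approaches include graph kernels [4] and, more recently, integer programming with a Hamming-distance margin [5]. These methods have been compared numerically, which leaves open how far they are from the best possible method.

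Existing theory does not settle this question. Regret bounds based on information gain [6] become informative only when the budget suffices to reduce uncertainty across the domain [7]. The closest small-budget guarantee known to us is due to Wüthrich et al. [7, Corollary 1]. For any centered GP on $2^d$ points, their methods attain at least a fraction $(1-o(1))\sqrt{\log n/(d\log2)}$ of the expected optimum. Spin-glass algorithms reach much lower values, but they are given the coefficients [8]–[10]. The high-dimensional analysis in [11] assumes gradient observations on a continuous domain.

In this study, we propose GP-Elimination, which starts with all variables switched on and gradually switches some of them off. On the benchmark families of [3], we prove that it is asymptotically optimal among all methods for $1\ll n\ll d$, including methods with unlimited computation. It attains at least a fraction $(1-o(1))\sqrt{n/(2d\log2)}$ of the expected optimum, replacing $\log n$ in the guarantee of [7] by $n/2$ for these benchmarks. We also prove that it outperforms BOCS with GP-Hedge by an unbounded factor for $1\ll n\ll d/\log d$.

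Several ingredients have precedents. Updates that weight random perturbations by their outcomes appear in evolution strategies and the compact genetic algorithm [12], [13]. Random walks that freeze coordinates at a boundary appear in discrepancy minimization [14], and building a solution from small orthogonal increments underlies [8]–[10]. Russo and Van Roy showed that Thompson sampling can be inefficient over short horizons [15]. Our contributions are a design of binary evaluations that attains the optimal constant and a quantitative separation from BOCS.

The Method section introduces the problem, the proposed method, and the assumptions of the comparison. The Results section states and proves the guarantees. The Discussion and Conclusion section examines their scope.

## II. Method

### A. Limitations of BOCS with GP-Hedge

Fix an order $k\ge2$. For $m\in\mathbb R^d$, let $\phi(m)\in\mathbb R^p$ have entries $\phi_S(m)=\prod_{i\in S}m_i$, indexed by the sets $S\subseteq\{1,\dots,d\}$ with $1\le|S|\le k$. Thus $p=\sum_{j=1}^k\binom dj$ is of order $d^k$, and $p\le d^k$. The black-box function is

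$$
f(x)=\langle\alpha,\phi(x)\rangle,\qquad x\in\{0,1\}^d,\qquad \alpha\sim\mathcal N(0,I_p). \tag{1}
$$

The cases $k=2$ and $k=3$ are the QUBO and HUBO benchmarks of [3]. A method adaptively chooses $x_1,x_2,\dots$ and observes $y_t=f(x_t)$. We write $f_{\rm best}(n)$ for the smallest value observed within $n$ evaluations, including any initial data.

BOCS with GP-Hedge departs from BOCS only after a proposal repeats an evaluated point. With few observations, however, the posterior sample is still governed largely by the prior. We show in Section III-B that its minimizer then makes little use of the data and almost never repeats. Improving the stagnation handler therefore cannot improve this stage of the search.

### B. GP-Elimination

Let $\Pi_t$ be the orthogonal projection onto the span of $\phi(x_1),\dots,\phi(x_t)$, and let $\mu_t=\Pi_t\alpha$. Define

$$
a_t=\frac{(I-\Pi_{t-1})\phi(x_t)}{\|(I-\Pi_{t-1})\phi(x_t)\|},\qquad
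z_t=\langle\alpha,a_t\rangle=\frac{y_t-\langle\mu_{t-1},\phi(x_t)\rangle}{\|(I-\Pi_{t-1})\phi(x_t)\|}. \tag{2}
$$

If the denominator vanishes, set $a_t=0$ and draw $z_t$ independently from $\mathcal N(0,1)$. We use the same convention for unused evaluations. The number $z_t$ is the standardized prediction residual of the GP with kernel $\sum_{j=1}^k\binom{x\cdot x'}j$, so it can be computed without forming $p$-dimensional vectors. Let $\mathcal F_t$ denote the history through step $t$, including all random numbers used so far.

**Lemma 1.** *For every method, $z_t$ is standard normal and independent of $\mathcal F_{t-1}$ and the random numbers used to choose $x_t$. Moreover,*

$$
\mu_t=\mathbb E[\alpha\mid\mathcal F_t]=\sum_{r\le t}z_ra_r .
$$

*Proof.* Suppose that $\alpha$ has conditional law $\mathcal N(\mu_{t-1},I-\Pi_{t-1})$, as it does for $t=1$. Fresh random numbers do not change this law. If $a_t\ne0$, observing $y_t$ is equivalent to observing $\langle\alpha,a_t\rangle$, which is conditionally standard normal and independent of $(I-\Pi_t)\alpha$. If $a_t=0$, nothing is learned. In both cases the new conditional law is $\mathcal N(\mu_{t-1}+z_ta_t,I-\Pi_t)$. ∎

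The design rests on the centered feature vector

$$
\psi(x)=\phi(x)-\tfrac12\mathbf 1,\qquad \|\psi(x)\|^2=p/4\quad\text{for every }x\in\{0,1\}^d. \tag{3}
$$

Because this length is fixed, the best conceivable output has $\psi(x)$ antiparallel to the posterior mean. For a general posterior mean, no binary point has this property. We choose the evaluations so that one approximately does.

Each variable carries a score $m_i$ and survives while its score is positive. The initial score is $\rho=2^{-1/k}$, which makes $\phi(m)\approx\frac12\mathbf 1$. In each epoch, only the $b$ survivors with the lowest scores are perturbed. Their scores are updated so that $\phi(m)-\frac12\mathbf 1$ follows $-\eta\mu_t$. The parameters are

$$
L=\lceil n^{1/3}\rceil,\quad J=\Big\lfloor\frac{n-1}L\Big\rfloor,\quad N=JL,\quad
b=\big\lceil\sqrt{nd}+dn^{-1/3}\big\rceil,\quad \eta=\sqrt{\frac p{4N}}. \tag{4}
$$

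**Algorithm 1: GP-Elimination**

1. Set $m=\rho\mathbf 1$.
2. Repeat the following epoch at most $J$ times.
   1. Let $A=\{i:m_i>0\}$. If $|A|<d/4$, go to step 3.
   2. Let $B$ contain the $b$ lowest-scoring elements of $A$, with ties broken by index. Define the *front* $c=\min_{i\in A\setminus B}m_i$. If $c>2$, go to step 3.
   3. For each of the next $L$ steps $t$, draw $\sigma_t$ with independent uniform signs on $B$ and zeros elsewhere. Evaluate the binary point $x_t=\mathbf 1_A-\frac12\mathbf 1_B+\frac12\sigma_t$ and compute $z_t$.
   4. Summing over the steps $t$ of this epoch, set
   $$s^2=b\sum_{l=0}^{k-1}\binom{|A|-b}{l},\qquad h=\frac{\eta}{c^{k-1}s},\qquad \Delta^\circ=-h\sum_tz_t\sigma_t .$$
   5. Clip each entry of $\Delta^\circ$ to $[-h\sqrt{2L\log n},\,h\sqrt{2L\log n}]$, call the result $\Delta$, and set $m\leftarrow m+\Delta$.
3. Evaluate $\hat x=\mathbf 1_{\{i:m_i>0\}}$.

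The method uses at most $N+1\le n$ evaluations. For $n\le d$, it needs $O(n^2d)$ arithmetic operations, dominated by the GP regression, and no QUBO solver.

### C. Analytical Setup

We compare GP-Elimination with arbitrary methods and, more specifically, with the following class. A *BOCS-type method* begins with any number of independent uniform points. At each later step, it samples coefficients $\theta$ from the exact posterior of a polynomial regression model $\hat f_\theta$ with Gaussian noise of standard deviation $\nu$. A solver turns $\theta$ into a proposal. A new proposal is evaluated, whereas a repeated proposal is replaced by an **arbitrary** stagnation handler. This covers the Random, SpinFlip, and GP-Hedge handlers of [3].

We assume that the solver treats the variables symmetrically and returns a point at which no single flip decreases $\hat f_\theta$. Exact minimization qualifies. So does simulated annealing with a uniform start, a random update order, and a final descent.

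For any fixed $\Gamma\ge k+2$, we allow either of two priors.

- **Horseshoe prior of BOCS.** For $|S|\le2$, $\theta_S=\nu\beta\beta_S\zeta_S$. The factors are independent, $\beta$ and $\beta_S$ are standard half-Cauchy, and $\zeta_S$ is standard normal. The improper noise prior $d\nu/\nu$ of [1] is restricted to $[d^{-\Gamma},d^\Gamma]$.
- **True prior.** The surrogate has the form and distribution (1), and $\nu\in[d^{-\Gamma},d^\Gamma]$ is fixed.

The second option gives BOCS the same prior knowledge as GP-Elimination.

Expectations are over both the instance and the method, and logarithms are natural. The letter $C$ denotes constants depending only on $k$, and also on $\Gamma$ in statements about BOCS.

## III. Results

We first state the limit for all methods and then compare the two approaches with it.

**Theorem 1.** *For all $d$ and $n$, every method satisfies $\mathbb E f_{\rm best}(n)\ge-\frac12\sqrt{np}$.*

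**Theorem 2.** *Let $n\ge2$ and $\delta=\sqrt{n/d}+n^{-1/3}\log n$. There is a constant $\delta_0=\delta_0(k)>0$ such that, if $\delta\le\delta_0$, GP-Elimination satisfies*

$$
\mathbb E\Big|f_{\rm best}(n)+\tfrac12\sqrt{np}\Big|\le C\delta\sqrt{np}. \tag{5}
$$

**Theorem 3.** *There is a constant $c_0=c_0(k,\Gamma)>0$ such that the following holds for large $d$ and $2\le n\le c_0d/\log d$. A BOCS-type method calls its stagnation handler within $n$ evaluations with probability at most $3d^{-k}$, and*

$$
\mathbb E f_{\rm best}(n)\ge-C\sqrt p\left(\sqrt{\log n}+n\sqrt{\frac{\log d}{d}}\right). \tag{6}
$$

**Table 1.** Performance for $n\to\infty$ and $n=o(d/\log d)$. The first and last rows hold for all $n\to\infty$ with $n=o(d)$.

| Method | $-\mathbb E f_{\rm best}(n)/\sqrt p$ | Evaluations to reach $\mathbb E f_{\rm best}\le-\sqrt p\log d$ |
|---|---|---|
| Any method | at most $\frac12\sqrt n$ | at least $4\log^2d$ |
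| BOCS with Random, SpinFlip, or GP-Hedge | $O\big(\sqrt{\log n}+n\sqrt{(\log d)/d}\big)=o(\sqrt n)$ | $\Omega(\sqrt{d\log d})$ |
| GP-Elimination | $(\frac12-o(1))\sqrt n$ | $(4+o(1))\log^2d$ |

The last column follows by solving the three bounds for $n$. More generally, Theorems 1 and 2 show that $(4+o(1))u^2$ evaluations are necessary and sufficient to reach an expected value of $-u\sqrt p$ when $1\ll u\ll\sqrt d$.

In the range of Table 1, (5) and (6) also show that GP-Elimination matches the expected final value of BOCS with GP-Hedge using

$$
O\big(\log n+n^2(\log d)/d\big)=o(n)
$$

evaluations. Thus the iteration improvement of [3], applied to expected values, tends to 100%.

Finally, let $f^\dagger=\min_xf(x)$. By (3) and the Gaussian maximal inequality, $-\mathbb E f^\dagger\le\frac12\sqrt{2pd\log2}$. GP-Elimination therefore satisfies $\mathbb E f_{\rm best}(n)/\mathbb E f^\dagger\ge(1-C\delta)\sqrt{n/(2d\log2)}$.

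*Proof of Theorem 1.* Every evaluated point satisfies $f(x)=\langle\mu_n,\phi(x)\rangle$. The nonzero $a_t$ are orthonormal, so (3) and the Cauchy–Schwarz inequality give

$$
f_{\rm best}(n)\ge W:=\tfrac12\langle\mu_n,\mathbf 1\rangle-\tfrac12\sqrt p\,\|(z_1,\dots,z_n)\|. \tag{7}
$$

By Lemma 1, $\mathbb E\mu_n=0$ and $\mathbb E\|(z_1,\dots,z_n)\|\le\sqrt n$. ∎

For later use, Lemma 1 and Jensen's inequality also give, for every $t\ge1$,

$$
\mathbb E\langle\mu_t,\mathbf 1\rangle^2\le p,\qquad
\mathbb E\big(\|(z_1,\dots,z_t)\|-\sqrt t\big)^2\le\frac{\operatorname{Var}(\chi_t^2)}t=2. \tag{8}
$$

### A. Behavior of GP-Elimination

We prove Theorem 2 by showing that the scores stay nearly proportional to a binary vector, that their features track the posterior mean, and that the proportionality factor ends near one.

Choose $\delta_0$ small enough that $n$ and $d$ are large and $b\le d/8$. The first epoch is then always executed. From (4),

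$$
\frac bd+\frac nb+\frac{1+\log L}{L}+\frac Ln\le C\delta. \tag{9}
$$

Let $D(m)$ be the $p\times d$ Jacobian of $\phi$, with columns $D_i(m)$. On $[-3,3]^d$ its entries are bounded. Each row has at most $k$ nonzero entries, and each column has $O(d^{k-1})$. Bounding the squared operator norm by the product of the largest absolute row and column sums gives, on this cube,

$$
\|D(m)\|_{\rm op}^2\le Cd^{k-1},\qquad \|\phi(m)-\phi(m')\|^2\le Cd^{k-1}\|m-m'\|^2. \tag{10}
$$

Each $D_i$ consists of a constant entry and a feature vector of order $k-1$. The same argument therefore gives $\|D_i(m)-D_i(m')\|^2\le Cd^{k-2}\|m-m'\|^2$.

**Lemma 2 (scores).** *The fronts are nondecreasing and at least $\rho$. There is a deterministic $\tau\le\frac12$ with $\tau^2\le Cn^{-1/3}\log n$ such that every executed epoch satisfies*

$$
bd^{k-1}\le Cs^2,\qquad h^2bd^{k-1}\le C\eta^2,\qquad \max_i|\Delta_i|\le\tau. \tag{11}
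$$

*Let $c$ be the front of that epoch, let $m$ be the score vector at its start or end, and let $x=\mathbf 1_{\{i:m_i>0\}}$. Then $m\in[-\tau,c+\tau]^d$ and*

$$
\|\phi(m)-c^k\phi(x)\|^2\le C\delta p,\qquad \|D_i(m)-c^{k-1}D_i(x)\|^2\le C\delta d^{k-1}. \tag{12}
$$

*Proof.* The front is the $(b+1)$st smallest positive score. After an epoch with front $c$, only elements of $B$ can have scores in $(0,c)$. The next front is therefore at least $c$, and the first front is $\rho$.

The first two bounds in (11) follow from $|A|-b\ge d/8$ and $c\ge\rho$. They imply

$$
2h^2L\log n\le \frac{CdL\log n}{nb}\le Cn^{-1/3}\log n,
$$

which gives the third bound, with $\tau\le\frac12$ for small $\delta_0$.

A score is changed only when it is positive and at most the current front. Since the fronts are nondecreasing, all scores lie in $[-\tau,c+\tau]$. Survivors outside $B$ have scores at least $c$. Hence

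$$
\|m-cx\|^2\le9b+\tau^2d\le C\delta d.
$$

Apply the Lipschitz bounds above to $m$ and $cx$. The identities $\phi(cx)=c^k\phi(x)$ and $D_i(cx)=c^{k-1}D_i(x)$ hold in all entries with $|S|=k$. The remaining entries contribute $O(d^{k-1})$ and $O(d^{k-2})$ to the respective squared errors. Since $1/d\le\delta$, this proves (12). ∎

**Lemma 3 (observed directions).** *In an executed epoch, put $D=D(\mathbf 1_A)$ and $\bar a_t=D\sigma_t/s$. Then $\|\bar a_t\|\ge1$. Conditionally on the history at the start of the epoch,*

$$
\sum_t\mathbb E\|a_t-\bar a_t\|^2\le C\delta L,
$$

*where the sum is over the steps of the epoch.*

*Proof.* At most $Cb^2d^{k-2}\le Cs^2b/d$ sets $S$ meet $B$ in two or more elements. Among the other entries of $D\sigma_t$, exactly $s^2$ equal $\pm1$ and the rest vanish. Thus

$$
1\le\|\bar a_t\|\le1+Cb/d.
$$

Put $\bar x=\mathbf 1_A-\frac12\mathbf 1_B$. An entry $\phi_S(x_t)$ with $|S\cap B|\le1$ is affine in $\sigma_t$, so

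$$
\phi(x_t)=\phi(\bar x)+\frac s2(\bar a_t+R_t),\qquad \|R_t\|^2\le Cb/d.
$$

Suppose that $t$ is the $l$th step of the epoch, with $l\ge2$. The average of the preceding $l-1$ feature vectors is annihilated by $I-\Pi_{t-1}$, and subtracting it cancels $\phi(\bar x)$. Therefore $w_t=(2/s)(I-\Pi_{t-1})\phi(x_t)$ satisfies

$$
\|w_t-\bar a_t\|\le\|\Pi_{t-1}\bar a_t\|+\Big\|\frac1{l-1}\sum_r\bar a_r\Big\|+C\sqrt{b/d},
$$

where $r$ runs over those preceding steps.

The $\bar a_r$ are independent, centered, and bounded, so their average has second moment at most $C/l$. Also, $\sigma_t$ is independent of $\Pi_{t-1}$, whose rank is at most $n$. By (10) and (11),

$$
\mathbb E\|\Pi_{t-1}\bar a_t\|^2\le n\|D\|_{\rm op}^2/s^2\le Cn/b.
$$

The vector $a_t$ is the normalization of $w_t$, or zero if $w_t=0$. In either case,

$$
\|a_t-\bar a_t\|\le2\|w_t-\bar a_t\|+\|\bar a_t\|-1.
$$

Hence $\mathbb E\|a_t-\bar a_t\|^2\le C(1/l+n/b+b/d)$, which also holds trivially for $l=1$. Summing over $l$ and using (9) proves the claim. ∎

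**Lemma 4 (tracking).** *The final score vector $m$ satisfies*

$$
\mathbb E\|\phi(m)-\phi(\rho\mathbf 1)+\eta\mu_N\|^2\le C\delta p.
$$

*Proof.* The vector inside the norm is the sum, over executed epochs, of

$$
\xi=\phi(m+\Delta)-\phi(m)+\eta\sum_tz_ta_t,
$$

where $m$ now denotes the scores at the start of the epoch. Condition on the history at that time.

By Lemma 1, the $z_t$ and $\sigma_t$ of the epoch are mutually independent. Given the $z_t$, the entries of $\Delta$ are independent and symmetric, and the same holds for $\Delta-\Delta^\circ$. Multilinearity gives $\mathbb E\phi(m+\Delta)=\phi(m)$. Lemma 1 gives $\mathbb E z_ta_t=0$. Thus $\mathbb E\xi=0$.

The choice of $h$ ensures that $c^{k-1}D\Delta^\circ=-\eta\sum_tz_t\bar a_t$. Hence $\xi=\xi_1+\xi_2+\xi_3+\xi_4$, where

$$
\begin{aligned}
\xi_1&=\phi(m+\Delta)-\phi(m)-D(m)\Delta, & \xi_2&=(D(m)-c^{k-1}D)\Delta,\\
\xi_3&=c^{k-1}D(\Delta-\Delta^\circ), & \xi_4&=\eta\sum_tz_t(a_t-\bar a_t).
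\end{aligned}
$$

We bound the second moment of each term by $C\delta\eta^2L$.

The vector $\xi_1$ is supported on sets with $|S\cap B|\ge2$, and its entries are $O(\max_i\Delta_i^2)$. By the clipping rule, (11), and $\tau^2\log n\le C$,

$$
\|\xi_1\|^2\le Cb^2d^{k-2}\,\tau^2h^2L\log n\le C(b/d)\eta^2L.
$$

The $\Delta_i$ are uncorrelated and have second moments at most $h^2L$. By (11) and (12),

$$
\mathbb E\|\xi_2\|^2\le C\delta\,h^2Lbd^{k-1}\le C\delta\eta^2L.
$$

For $i\in B$, $\Delta_i^\circ$ has law $\mathcal N(0,h^2L)$. A standard normal variable $Z$ satisfies $\mathbb E(|Z|-u)_+^2\le e^{-u^2/2}$ for $u\ge0$, as a shift of the integration variable shows. The clipping errors are therefore uncorrelated with second moments at most $h^2L/n$, and

$$
\mathbb E\|\xi_3\|^2\le C\eta^2L/n.
$$

By Lemma 1, the summands of $\xi_4$ are martingale differences, and $z_t$ is independent of $a_t-\bar a_t$. Lemma 3 gives $\mathbb E\|\xi_4\|^2\le C\delta\eta^2L$.

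Set $\xi=0$ for epochs that are not executed. The vectors $\xi$ then form a martingale difference sequence over the $J$ epochs. Their sum has second moment at most $C\delta\eta^2JL=C\delta p/4$. ∎

*Proof of Theorem 2.* Let $c$ be the front of the last executed epoch, and define

$$
\lambda=c^k\in[\tfrac12,2^k],\qquad q=\frac{\|\phi(\hat x)\|^2}{p},\qquad v=\frac{\lambda\phi(\hat x)-\frac12\mathbf 1}{\sqrt p}.
$$

At least $d/4-b\ge d/8$ variables survive, so $q\ge q_0$ for a constant $q_0(k)>0$. Since $\rho^k=\frac12$, we have $\|\phi(\rho\mathbf 1)-\frac12\mathbf 1\|^2\le Cp/d$. Lemma 4 and (12) now give

$$
\mathbb E\Big\|v+\frac{\mu_N}{2\sqrt N}\Big\|^2\le C\delta. \tag{13}
$$

Because $\phi(\hat x)$ is binary,

$$
\frac{\langle v,\mathbf 1\rangle}{\sqrt p}=\lambda q-\frac12,\qquad \|v\|^2=\frac14+\lambda q(\lambda-1). \tag{14}
$$

*Step 1: early termination is unlikely.* Write $z=(z_1,\dots,z_N)$. From (8), (13), (14), and $\|\mu_N\|\le\|z\|$,

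$$
\mathbb E(\lambda q-\tfrac12)^2\le C\delta,\qquad \mathbb E(\|v\|-\tfrac12)_+^2\le C\delta. \tag{15}
$$

If the loop ends because $|A|<d/4$, then $\lambda q\le2^{-k}+O(1/d)\le\frac13$. If it ends because the next front exceeds $2$, Lemma 2 gives $c\ge2-\tau\ge\frac32$, and hence $\|v\|^2\ge\frac14+q_0$. By (15) and Markov's inequality, each event has probability at most $C\delta$.

*Step 2: the final front is close to one.* In an executed epoch, $a_t=0$ implies $\|a_t-\bar a_t\|\ge1$. Lemma 3 and Step 1 therefore give

$$
\mathbb E\|\mu_N\|^2=\sum_{t\le N}\mathbb P(a_t\ne0)\ge(1-C\delta)N. \tag{16}
$$

It follows that

$$
\mathbb E(\|z\|-\|\mu_N\|)^2\le\mathbb E\|z\|^2-\mathbb E\|\mu_N\|^2\le C\delta N.
$$

Together with (8) and (13), this yields $\mathbb E(\|v\|-\frac12)^2\le C\delta$. Since $\|v\|$ is bounded and $\lambda q\ge q_0/2$, (14) implies $\mathbb E(\lambda-1)^2\le C\delta$. We may thus replace $\lambda$ by one in (13):

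$$
\mathbb E\|\psi(\hat x)+\eta\mu_N\|^2\le C\delta p. \tag{17}
$$

*Step 3: the objective value.* The point $\hat x$ is $\mathcal F_N$-measurable and $\mathbb E\mu_N=0$, so $\mathbb E f(\hat x)=\mathbb E\langle\mu_N,\psi(\hat x)\rangle$. Expanding (17) and using (3) and (16), we obtain

$$
2\eta\,\mathbb E f(\hat x)\le C\delta p-\frac p4-\eta^2\mathbb E\|\mu_N\|^2\le-\frac p2(1-C\delta).
$$

Since $N\ge n-L$,

$$
\mathbb E f_{\rm best}(n)\le\mathbb E f(\hat x)\le-\tfrac12(1-C\delta)\sqrt{np}.
$$

The nonnegative variable $f_{\rm best}(n)-W$ from (7) thus has mean at most $C\delta\sqrt{np}$. By (8), $\mathbb E|W+\frac12\sqrt{np}|\le2\sqrt p\le C\delta\sqrt{np}$. The triangle inequality proves (5). ∎

### B. Behavior of BOCS Before Learning Stagnation

We use two published inequalities.

- **Finner's inequality** [16]. Suppose that events $E_1,\dots,E_d$ are determined by independent variables, each of which enters at most $k$ of the events. Then $\mathbb P(\bigcap_iE_i)\le\prod_i\mathbb P(E_i)^{1/k}$.
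- **Concentration on the cube** [17, Theorem 6.7]. Let $X$ have independent binary coordinates, and let $x^{\oplus i}$ denote $x$ with coordinate $i$ flipped. If $\sum_i(F(x)-F(x^{\oplus i}))^2\le V$ for all $x$, then $\mathbb P(F(X)<\mathbb EF(X)-u)\le e^{-u^2/(2V)}$ for $u>0$.

Let $H_t$ be the event that $z_r^2\le2(k+1)\log d$ for all $r\le t$. Since $n\le d$, we have $\mathbb P(H_n^c)\le2d^{-k}$. On $H_t$ and for large $d$,

$$
\|\mu_t\|^2\le Cn\log d,\qquad |y_r|\le\sqrt p\,\|\mu_t\|\le d^{k+1}\quad(r\le t).
$$

The next lemma bounds the marginal likelihood from below, a standard device in the study of posterior convergence [18].

**Lemma 5.** *There is a constant $C_1$ such that, on $H_t$ with $t\le n$, the posterior has density at most $d^{C_1n}$ with respect to the prior.*

*Proof.* The density is $\ell/\mathbb E_{\rm prior}\ell$, where

$$
\ell=\nu^{-t}\exp\Big(-\frac1{2\nu^2}\sum_{r\le t}(y_r-\hat f_\theta(x_r))^2\Big)\le d^{\Gamma n}.
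$$

If every residual is at most $2\nu$ in absolute value, then $\ell\ge d^{-\Gamma n}e^{-2n}$. It suffices to show that this event has prior probability at least $d^{-Cn}$.

For the horseshoe prior, consider the three independent events

$$
\nu\ge d^{k+1},\qquad \beta\le d^{-5},\qquad \max_S\beta_S|\zeta_S|\le d^3.
$$

Their probabilities are at least $1/(2\Gamma)$, $d^{-5}/\pi$, and $1-1/d$. The last bound uses $\mathbb P(\beta_S|\zeta_S|>u)\le1/u$ and the fact that there are at most $d^2$ coefficients. On the intersection, $|\hat f_\theta|\le\nu$ and $|y_r|\le\nu$, as required.

For the true prior, every residual is at most $\sqrt p\,\|\Pi_t\theta-\mu_t\|$ in absolute value. In the range of $\Pi_t$, take a cube centered at $\mu_t$ with side $\varepsilon=d^{-\Gamma}/\sqrt{np}$. When $\Pi_t\theta$ lies in this cube, all residuals are at most $\nu$. The standard Gaussian measure of the cube is at least

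$$
(\varepsilon/\sqrt{2\pi})^n\,e^{-(\|\mu_t\|+1)^2/2}\ge d^{-Cn}.\qquad∎
$$

*Proof of Theorem 3.* Let $\tilde x_t$ be the proposal at step $t$, regarding initial points as proposals too. Let $Q$ be the equal mixture of the uniform law and the law of the solver's output on a prior sample. The measure $Q$ is invariant under permutations of the variables. After enlarging $C_1$, Lemma 5 gives, on $H_{t-1}$,

$$
\mathbb P(\tilde x_t=x\mid\mathcal F_{t-1})\le d^{C_1n}Q(x)\quad\text{for every }x. \tag{18}
$$

*Step 1: proposals do not repeat.* Fix $x$ and condition on any scale parameters of the prior. The coefficients are then independent centered Gaussian variables. The change in $\hat f_\theta$ caused by flipping $x_i$ is a nondegenerate centered Gaussian variable involving only coefficients with $i\in S$. Each coefficient enters at most $k$ of these changes.

By Finner's inequality, $x$ is a local minimum with probability at most $2^{-d/k}$. Hence $Q(x)\le2^{-d/k}$. By (18), the probability of any repeated proposal is at most

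$$
2d^{-k}+n^2d^{C_1n}2^{-d/k}\le3d^{-k},
$$

provided that $c_0$ is small and $d$ is large.

*Step 2: proposals are weakly aligned with the data.* Let $|x|$ be the number of ones in $x$, and put $\bar\phi(x)=\phi((|x|/d)\mathbf 1)$. For a fixed vector $\mu\neq0$, the function $F(x)=\langle\mu,\phi(x)\rangle$ satisfies, by multilinearity and (10),

$$
\sum_i(F(x)-F(x^{\oplus i}))^2=\|D(x)^\top\mu\|^2\le Cd^{k-1}\|\mu\|^2.
$$

Under independent Bernoulli coordinates with mean $l/d$, the mean of $F$ is $\langle\mu,\phi((l/d)\mathbf 1)\rangle$. The event $|x|=l$ has probability at least $1/(d+1)$, because $l$ is a mode of the binomial distribution. Moreover, $Q$ is a mixture of the uniform laws on the sets $\{|x|=l\}$. The concentration inequality therefore gives, for a sufficiently large constant $C_2$,

$$
Q\Big(\langle\mu,\phi(x)-\bar\phi(x)\rangle<-C_2\|\mu\|\sqrt{d^{k-1}n\log d}\Big)\le(d+1)\,d^{-(C_1+k+3)n}.
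$$

This bound is trivial for $\mu=0$. Apply it with $\mu=\mu_{t-1}$, use (18), and sum over $t$. Together with Step 1, we find that, outside an event of probability $4d^{-k}$, every $t\le n$ satisfies $x_t=\tilde x_t$ and

$$
\langle\mu_{t-1},\phi(x_t)-\bar\phi(x_t)\rangle\ge-C_2\|\mu_n\|\sqrt{d^{k-1}n\log d}. \tag{19}
$$

*Step 3: the objective value.* Let $e_j\in\mathbb R^p$ be the indicator of the sets of size $j$, so that $\bar\phi(x)=\sum_{j=1}^k(|x|/d)^je_j$. Since $f(x_t)=\langle\mu_{t-1}+z_ta_t,\phi(x_t)\rangle$, (19) implies

$$
-f_{\rm best}(n)\le\sqrt p\max_{t\le n}|z_t|+\sum_{j=1}^k\max_{t\le n}|\langle\mu_t,e_j\rangle|+C_2\|\mu_n\|\sqrt{d^{k-1}n\log d}.
$$

The first term has mean at most $C\sqrt{p\log n}$. Each $\langle\mu_t,e_j\rangle$ is a martingale with second moment at most $p$, so Doob's inequality bounds the mean of the second term by $2k\sqrt p$. The third term has mean at most $Cn\sqrt{p(\log d)/d}$.

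On the exceptional event, we use $|f_{\rm best}(n)|\le\|\alpha\|_1$. By the Cauchy–Schwarz inequality, its contribution is at most $2pd^{-k/2}\le2\sqrt p$. Adding the four contributions proves (6). ∎

## IV. Discussion and Conclusion

In this study, we determined the optimal performance of black-box optimization on fully connected Gaussian QUBO and HUBO problems for $1\ll n\ll d$. The optimal expected value is $-(\frac12+o(1))\sqrt{np}$, and GP-Elimination attains it in polynomial time. No change of surrogate, acquisition function, or solver can improve its leading term.

The proofs also explain the difference between the methods. Each evaluation adds at most one unit to the expected squared norm of the posterior mean. GP-Elimination chooses its evaluations so that almost all of this vector ends up aligned with one binary point. BOCS proposals remain close to a permutation-invariant distribution in the sense of (18), so they use only a vanishing part of it. This loss occurs before any proposal repeats and is distinct from the stagnation addressed in [2] and [3].

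The results have three limitations. First, the experiments of [3] use $d=50$ with 500 or 800 iterations. These budgets lie outside our range, and we make no claim that GP-Elimination performs better there. The square-root law must fail once $n$ is sufficiently large relative to $d$, since $-\mathbb E f^\dagger\le\frac12\sqrt{2pd\log2}$. Second, GP-Elimination uses the order and variance of the benchmark and assumes noiseless evaluations. Third, Theorem 3 assumes exact posterior sampling, a polynomial range for the modeled noise, and a symmetric solver. It does not cover an inexact solver started from the current best point or GP-Hedge used alone, although Theorem 1 applies to both.

Determining the optimal value when $n$ is proportional to $d$ remains open for these benchmarks. Another direction is to use GP-Elimination to generate the initial data for BOCS with GP-Hedge, whose later performance was found in [3] to depend on the quality of the earlier observations.

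## References

[1] R. Baptista and M. Poloczek, "Bayesian optimization of combinatorial structures," *Proc. ICML*, pp. 462–471, 2018.

[2] K. Morita, Y. Nishikawa, and M. Ohzeki, "Random postprocessing for combinatorial Bayesian optimization," *J. Phys. Soc. Jpn.*, vol. 92, 123801, 2023.

[3] R. Shikanai and M. Ohzeki, "Improving search efficiency via adaptive acquisition function selection in discrete black-box optimization," arXiv:2605.10856, 2026.

[4] C. Oh, J. M. Tomczak, E. Gavves, and M. Welling, "Combinatorial Bayesian optimization using the graph Cartesian product," arXiv:1902.00448, 2019.

[5] H. Nakada and S. Tanaka, "ILP-BO: Integer linear programming-based black-box optimization," arXiv:2609.33131, 2026.

[6] N. Srinivas, A. Krause, S. M. Kakade, and M. Seeger, "Gaussian process optimization in the bandit setting: No regret and experimental design," *Proc. ICML*, pp. 1015–1022, 2010.

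[7] M. Wüthrich, B. Schölkopf, and A. Krause, "Regret bounds for Gaussian-process optimization in large domains," arXiv:2104.14113, 2021.

[8] E. Subag, "Following the ground states of full-RSB spherical spin glasses," *Commun. Pure Appl. Math.*, vol. 74, 2021.

[9] A. Montanari, "Optimization of the Sherrington–Kirkpatrick Hamiltonian," arXiv:1812.10897, 2018.

[10] A. El Alaoui, A. Montanari, and M. Sellke, "Optimization of mean-field spin glasses," arXiv:2001.00904, 2020.

[11] F. Benning and L. Döring, "Gradient span algorithms make predictable progress in high dimension," *J. Mach. Learn. Res.*, vol. 27, 2026.

[12] D. V. Arnold, "Optimal weighted recombination," *Foundations of Genetic Algorithms*, pp. 215–237, 2005.

[13] G. R. Harik, F. G. Lobo, and D. E. Goldberg, "The compact genetic algorithm," *IEEE Trans. Evol. Comput.*, vol. 3, no. 4, 1999.

[14] S. Lovett and R. Meka, "Constructive discrepancy minimization by walking on the edges," *SIAM J. Comput.*, vol. 44, no. 5, 2015.

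[15] D. Russo and B. Van Roy, "Satisficing in time-sensitive bandit learning," arXiv:1803.02855, 2018.

[16] H. Finner, "A generalization of Hölder's inequality and some probability inequalities," *Ann. Probab.*, vol. 20, no. 4, 1992.

[17] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities: A Nonasymptotic Theory of Independence*. Oxford University Press, 2013.

[18] S. Ghosal, J. K. Ghosh, and A. W. van der Vaart, "Convergence rates of posterior distributions," *Ann. Statist.*, vol. 28, no. 2, 2000.
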